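\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{hyperref}

\newcommand\pa{\partial}
\newcommand\bbR{\mathbb R}
\newcommand\bbE{\mathbb E}
\newcommand\cC{\mathcal C}
\newcommand\CI{\mathcal C^{\infty}}
\newcommand\one{\mathbf 1}
\newcommand\ep{\epsilon}
\newcommand\ov{\overline}
\newcommand\un{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Heat-kernel Estimates and Harnack Inequalities for Kimura Diffusion
Operators with Vanishing Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Epstein and Mazzeo proved a Gaussian upper bound for the heat kernel of a
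generalized Kimura diffusion operator on a compact manifold with corners,
assuming that the weights are strictly positive. We remove this hypothesis, and
do not replace it with the cleanness condition used in later work. For arbitrary
smooth non-negative weights we identify the measure class of the transition
probabilities, including the parts carried by the faces, and prove a Gaussian
upper bound in which both the reference measure and the exponent are optimal. We
then give an explicit two-sided estimate, valid up to an error $O(t^\infty)$,
and show that the error can be dropped if and only if the weights are of finite
type. This condition holds for all real analytic operators, in particular for
the Wright--Fisher model with any mutation matrix. As consequences we obtain a
smoothing theorem on the largest possible space of initial data, and a sharp
Harnack inequality.
\end{abstract}

\section{Introduction}
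The diffusion limit of the Wright--Fisher model is generated by the operator
\[
\sum_{i,j}(x_i\delta_{ij}-x_ix_j)\pa_{x_i}\pa_{x_j}+\sum_ib_i(x)\pa_{x_i}
\]
on a simplex. It is the basic example of the \emph{generalized Kimura diffusion
operators} of Epstein and Mazzeo~\cite{EMbook}. Such an operator acts on a
compact, connected manifold with corners $P$, of dimension $d$, with embedded
boundary hypersurfaces $H_i$. In adapted coordinates
$(x;y)\in\bbR_+^n\times\bbR^m$ it takes the form
\begin{multline}\label{normal}
L=\sum_i(x_i\pa_{x_i}^2+b_i\pa_{x_i})+\sum_{i,j}x_ix_ja_{ij}\pa_{x_i}\pa_{x_j}
+\sum_{i,l}x_ic_{il}\pa_{x_i}\pa_{y_l}\\
+\sum_{k,l}d_{kl}\pa_{y_k}\pa_{y_l}+\sum_ld_l\pa_{y_l}.
\end{multline}
The coefficients are smooth, the principal part is uniformly elliptic in the
variables $(\sqrt x;y)$, and the \emph{weights} $b_i|_{H_i}$ are non-negative.
We write $\Gamma(u,v)$ for the principal symbol evaluated on $du,dv$, and $\rho$
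for the distance that it defines.

The main results of~\cite{EM} assume that all weights are strictly positive. It
is shown there that data in $L^2(d\mu_L)$, where $d\mu_L=\prod x_i^{b_i-1}dV_P$,
become smooth, and that the kernel of $e^{tL}$ with respect to $\mu_L$ has a
Gaussian upper bound. A lower bound is given in the self adjoint case. The first
open problem listed in~\cite{EM} asks what happens if the weights vanish at some
points. This is a common situation in genetics. If type $k$ mutates to type $i$
at rate $m_{ki}$, then the weight of $\{x_i=0\}$ is $\sum_km_{ki}x_k$, and a
single zero rate makes it vanish at a vertex.

Epstein and Pop gave a second proof of the Harnack inequality for positive
weights~\cite{EP1}. In~\cite{EP2,EP3} they obtained the structure of the
transition probabilities and boundary Harnack principles under the
\emph{cleanness} condition, that each weight is either strictly positive or
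identically zero. They point out in~\cite[\S1]{EP2} that little is known about
the kernel without it. For arbitrary weights, Pop~\cite{Pop} proved that
continuous data become smooth. For constant weights on the simplex there are the
formul{\ae} of Shimakura~\cite{Shi}, and in the positive case the two-sided
bounds of~\cite{KPX,NSS,Han}. Those of \cite{NSS,Han} have the exact Gaussian
factor, which we do not recover. For general mutation matrices, approximations
for small rates are given in~\cite{BG}.

Here we impose no condition on the weights beyond non-negativity. To state the
results we need some notation. We use global defining functions $x_i$ for the
$H_i$, and smooth extensions $b_i$ of the weights, chosen as in
Section~\ref{sec2}. A \emph{face} is a component of an intersection of the
$H_i$; this includes $P$ itself. For a face $F$, let $F^\circ$ be its relative
interior, $J(F)=\{j:F\subset H_j\}$, and $|F|=\#J(F)$ its codimension. For
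$K\subset J(F)$, let $F^K$ be the face containing $F$ with
$J(F^K)=J(F)\setminus K$. We abbreviate $F^{\{j_1,\dots,j_k\}}$ to
$F^{j_1\cdots j_k}$. With $dV_F$ a smooth positive density on $F$, set
\begin{gather*}
b_F=\sum_{j\in J(F)}b_j|_F,\qquad d\nu_F=\prod_{i\notin J(F)}x_i^{b_i}\,dV_F,
\qquad d\nu=\sum_F\one_{F^\circ\cap\{b_F=0\}}\,d\nu_F,\\
V(\eta,s)=s^{d/2}\prod_i(x_i(\eta)+s)^{b_i(\eta)+1/2},\qquad
\pi_F(\xi,s)=\prod_{i\notin J(F)}\frac{x_i(\xi)}{x_i(\xi)+s}.
\end{gather*}
Let $B(\eta,r)$ be the open $\rho$-ball and $D_s(\eta)=B(\eta,2\sqrt s)$. We say
that $F$ is \emph{$s$-near} $\eta$ if $\rho(\eta,F)\le\sqrt s$. For $j\in J(F)$,
the size of the weight $b_j$ on $F$ at scale $s$ is
\[
\beta_{j,F}(\eta,s)=\sup_{F\cap D_s(\eta)}b_j\quad
\text{if $F$ is $s$-near $\eta$},\qquad \beta_{j,F}(\eta,s)=0\quad\text{otherwise.}
\]

Our estimates are built from these numbers. The \emph{outgoing factors} are the
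finite sums
\begin{equation}\label{defh}
h_F(\xi,t)=\sum\pi_G(\xi,t)\,\beta_{j_1,G}(\xi,t)\,\beta_{j_2,G^{j_1}}(\xi,t)
\cdots\beta_{j_k,G^{j_1\cdots j_{k-1}}}(\xi,t),
\end{equation}
taken over faces $G$ that are $t$-near $\xi$, and sequences of $k\ge0$ distinct
indices in $J(G)$ with $G^{j_1\cdots j_k}\supset F$. Next, if
$j\in J(F)\setminus J(E)$ and $E\subset F^j$, put
\[
\gamma_{EF}(\eta,s)=\begin{cases}\beta_{j,F}(\eta,s)&\text{if }E=F^j,\\
\min\{s,\beta_{j,F}(\eta,s)\}&\text{if }E\ne F^j.\end{cases}
\]
For all other pairs put $\gamma_{EF}=0$. The \emph{incoming factors}
$\theta_F(\eta,s)$ solve the linear system
\begin{equation}\label{deftheta}
s\pa_s\theta_F=|F|\,\theta_F+\sum_E\theta_E\gamma_{EF},
\end{equation}
where, for all sufficiently small $s$, $\theta_F=s^{|F|}$ if $\eta\in F^\circ$
and $\theta_F=0$ otherwise. By Lemma~\ref{chain}, each is comparable to a finite
sum of iterated integrals of the $\beta$'s. Finally,
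\[
\theta(\eta,t)=\sum_F\theta_F(\eta,t),\qquad
\Theta_t(\xi,\eta)=\sum_Fh_F(\xi,t)\,\theta_F(\eta,t).
\]
Informally, $h_F$ is the chance that all the types present on $F$ are produced
from $\xi$ by mutation. The system \eqref{deftheta} traces the types backward
from $\eta$ to the mutations that created them, much as the ancestral process of
population genetics does.

\begin{theorem}\label{thm1}
Let $L$ be any generalized Kimura diffusion operator on $P$. The kernel of
$e^{tL}$ has the form $p_t(\xi,\eta)\,d\nu(\eta)$, where for each $\eta$ the
function $(t,\xi)\mapsto p_t(\xi,\eta)$ is in $\CI((0,\infty)\times P)$. There
is a $t_0>0$, and for each $\ep>0$ a constant $C$, so that for $t\le t_0$ and
$\xi,\eta\in P$,
\begin{equation}\label{main1}
\frac{\pi_P(\xi,t)}{C}\,e^{-\frac{(1+\ep)\rho^2(\xi,\eta)}{4t}}\le
\frac{V(\eta,t)}{\theta(\eta,t)}\,p_t(\xi,\eta)\le
C\,e^{-\frac{(1-\ep)\rho^2(\xi,\eta)}{4t}}.
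\end{equation}
For $t\ge t_0$ we have $p_t(\xi,\eta)\le C\theta(\eta,t_0)$. If the weights are
positive, then the factor $\pi_P$ can be omitted.
\end{theorem}
The lower bound shows that neither the measure $\theta\,d\nu/V$ nor the constant
$4$ can be improved. For positive weights this measure is comparable to
$d\mu_L/\mu_L(B(\eta,\sqrt t))$, see Remark~\ref{positive}, so
Theorem~\ref{thm1} contains~\cite[Theorem 1.2]{EM}. It also gives the best
possible form of~\cite[Theorem 1.1]{EM}.

\begin{corollary}\label{cor1}
The measure $d\mu=\theta(\cdot,t_0)\,d\nu$ is finite. If $f\in L^1(d\mu)$, then
$e^{tL}f\in\CI((0,\infty)\times P)$. Conversely, if $f\ge0$ and
$e^{tL}f(\xi)<\infty$ for one interior point $\xi$ and one $t\le t_0$, then
$f\in L^1(d\mu)$. Every stationary distribution is at most $C\mu$, and one that
charges the interior is comparable to $\mu$.
\end{corollary}

The two sides of~\eqref{main1} separate when $\xi$ approaches the boundary. The
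outgoing factors close this gap.

\begin{definition}
The weights are of \emph{finite type} if, for every face $F$, the function $b_F$
either vanishes identically or has no zero of infinite order.
\end{definition}
\noindent This holds if $L$ is clean, and if $P$ and $L$ are real analytic.

\begin{theorem}\label{thm2}
For any $L$ and any $M$ there is a $C$ so that, for $t\le t_0$ and
$\xi,\eta\in P$, with $\rho=\rho(\xi,\eta)$,
\begin{equation}\label{main2}
C^{-1}e^{-C\rho^2/t}\,\Theta_t(\xi,\eta)-\mathcal E\le V(\eta,t)\,p_t(\xi,\eta)\le
Ce^{-\rho^2/Ct}\,\Theta_t(\xi,\eta)+\mathcal E,
\end{equation}
where $\mathcal E=Ct^Me^{-\rho^2/Ct}\theta(\eta,t)$. The estimate holds with
$\mathcal E=0$, for all $\xi,\eta$ and all small $t$, if and only if the weights
are of finite type.
\end{theorem}

The usual Harnack inequality can fail when a weight vanishes; for instance $u=x$
is annihilated by $x\pa_x^2$. It has the following replacement.

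\begin{theorem}\label{thm3}
Suppose that the weights are of finite type. There are constants $A,C,r_0$ with
the following property. Let $r\le r_0$, and let $u\ge0$ solve $\pa_tu=Lu$ and be
smooth, up to $\pa P$, on $[0,4r^2]\times\ov{B(\zeta,Ar)}$. If
$\xi,\xi'\in B(\zeta,r)$, $t\in[r^2,2r^2]$ and $t'\in[3r^2,4r^2]$, then
\begin{equation}\label{main3}
u(t,\xi)\le C\max_F\frac{h_F(\xi,r^2)}{h_F(\xi',r^2)}\,u(t',\xi'),
\end{equation}
whenever the maximum is finite (with $0/0=0$). For arbitrary weights,
$u(t,\xi)\le Cu(t',\xi')$ if $\pi_P(\xi',r^2)\ge\delta>0$; the constants then
depend on $\delta$.
\end{theorem}
\noindent The factor in~\eqref{main3} is optimal; see Remark~\ref{optimal}.

The measure $\mu_L$ may be infinite here, and we use neither Dirichlet forms nor
Moser iteration. Our starting point is conjugation by products of defining
functions, which was used for faces of weight zero in~\cite{Shi,EP3}. For
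general weights it leaves a non-negative source term. We follow this term from
small scales to large ones, using the model kernels of~\cite{EMbook} with frozen
coefficients, as in Levi's method. The stopping and chaining arguments that give
the Gaussian factors are standard. So is the derivation of a Harnack inequality
from bounds for a killed kernel; compare~\cite{FS}.

\section{A Preliminary Identity}\label{sec2}
After dividing each defining function by a positive smooth function, we may
assume that $\Gamma(x_i,x_i)=x_i+O(x_i^2)$. These global functions, completed by
tangential coordinates, give charts in which $L$ has the form~\eqref{normal},
and the weights are $Lx_i|_{H_i}$. We extend them to smooth functions satisfying
\begin{equation}\label{ext}
b_i\ge x_i\quad\text{on }P.
\end{equation}
Another choice of extension changes $\nu$ and $V$ by bounded factors. We fix a
finite atlas of such charts whose images are boxes. In each of them the $x_i$
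that serve as coordinates are small, and the others are bounded below.

The letters $c,C$ denote positive constants that depend only on $L$ and on
parameters fixed along the way, and $\asymp$ means comparability with such
constants. All scales and times in Sections~\ref{sec3} and~\ref{sec4} lie below
a threshold of the same kind. Thus every ball that occurs lies in a chart, which
each face meets in a coordinate subspace or not at all. There,
\[
\rho\asymp\sum_i|\sqrt{x_i}-\sqrt{x_i'}|+|y-y'|,\qquad
x_i\asymp\rho(\cdot,H_i)^2.
\]
Smooth functions are $\rho$-Lipschitz, and two points of a face are joined
within it by a curve of length at most $C\rho$. Replacing $s$ by $S\ge s$
changes $V$ and $\pi_F$ by a factor of at most $C(S/s)^C$. Moving $\eta$ by
$O(\sqrt s)$ changes $x_i(\eta)+s$ and $V(\eta,s)$ by bounded factors, because
$\sqrt s\,|\log s|$ is bounded. We use these facts without comment.

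We quote two results, both valid for arbitrary non-negative weights.
\begin{enumerate}
\item The closure of $L$ on $\CI(P)$ generates a Markov semigroup $T_t=e^{tL}$
on $\cC^0(P)$, and $T_tf$ is smooth on $[0,\infty)\times P$ if $f$ is
smooth~\cite[Chapters 11, 12]{EMbook}. It is the transition semigroup of a
continuous strong Markov process $X_t$, which solves the martingale problem
for $L$~\cite[Theorem 1.3, Corollary 1.4]{EP2}.
\item By the local Schauder estimates of~\cite[Theorem 1.1]{Pop}, for
$0<t_1<t_2$, every $k$, and smooth $f$,
\begin{equation}\label{pop}
\|T_tf\|_{\cC^k([t_1,t_2]\times P)}\le C\sup|f|.
\end{equation}
This bound passes to pointwise limits, and so holds for bounded Borel $f$.
\end{enumerate}

Let $x_F=\prod_{i\notin J(F)}x_i$. By~\eqref{normal}, the vector field
$Y_i=x_i^{-1}\Gamma(x_i,\cdot)$ is smooth, is tangent to $H_k$ for $k\ne i$, and
has $Y_ix_i=1$ on $H_i$. Leibniz' rule gives
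\begin{equation}\label{conj}
L(x_Fu)=x_FL^Fu+\sum_{j\notin J(F)}\frac{b_j}{x_j}\,x_Fu,\qquad
L^F=L+2\sum_{i\notin J(F)}Y_i+q_F,
\end{equation}
where $q_F$ is a smooth function. Apart from this bounded potential, $L^F$ is a
Kimura operator. Its weights are $b_i+2$ for $i\notin J(F)$, and $b_i$
otherwise. Its closure therefore generates a positive semigroup $T^F_t$.

\begin{proposition}\label{identity}
For bounded Borel $f$,
\[
T_t(x_Ff)=x_FT_t^Ff+\sum_{j\notin J(F)}\int_0^t
T_{t-\sigma}\Big(\frac{b_j}{x_j}\,x_FT^F_\sigma f\Big)d\sigma.
\]
\end{proposition}
\begin{proof}
The functions $x_F/x_j$ are smooth, so~\eqref{conj} extends to the domain of the
closure of $L^F$. For smooth $f$, differentiate
$T_{t-\sigma}(x_FT^F_\sigma f)$ in $\sigma$. Then pass to limits in $f$.
\end{proof}

We also need to smooth the distance.
\begin{lemma}\label{smooth}
If $g$ is $1$-Lipschitz and $0<\delta\le1$, then there is a $g_\delta\in\CI(P)$
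with $|g_\delta-g|\le\delta$, $\Gamma(g_\delta,g_\delta)\le1+C\delta$, and
$|Lg_\delta|+|Y_ig_\delta|\le C/\delta$.
\end{lemma}
\begin{proof}
In each chart put $w_i=\sqrt{x_i}$. The metric extends to a smooth metric
invariant under the reflections $w_i\mapsto-w_i$. Extend $g$ evenly, mollify
with an even kernel at scale $c\delta$, and patch with a fixed partition of
unity. The result is even in each $w_i$, hence smooth in $x$, and its
$\cC^2$-norm in $(w;y)$, modulo constants, is $O(1/\delta)$. The only singular
terms of $L$ and $Y_i$ in these variables are bounded multiples of
$w_i^{-1}\pa_{w_i}$, which on even functions are controlled by this norm.
\end{proof}

\section{Estimates for the Weights}\label{sec3}
Fix an integer $M>d$. We bracket $\beta_{j,F}$ by
\[
\un\beta_{j,F}=\beta_{j,F}\,\one_{\{\beta_{j,F}\ge s^{M+1}\}},\qquad
\ov\beta_{j,F}=\beta_{j,F}+s^M\,
\one_{\{F\text{ is $s$-near }\eta,\ b_j|_F\not\equiv0\}}.
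\]
A bar over or under $\gamma,h,\theta,\Theta$ means that $\ov\beta$ or $\un\beta$
replaces $\beta$ in the definition. None of the three versions of $\beta_{j,F}$
decreases when $F$ is replaced by a larger face inside $H_j$.

\subsection{Local Behavior of the Weights}
\begin{lemma}\label{bern}
Let $F$ be $s$-near $\eta$ and $j\in J(F)$.
\begin{enumerate}
\item[(a)] For all $\eta'$ and $S$,
\[
\ov\beta_{j,F}(\eta',S)\le
C\Big(1+\frac{S+\rho^2(\eta,\eta')}{s}\Big)^{2M}\ov\beta_{j,F}(\eta,s).
\]
\item[(b)] On $D_{4s}(\eta)$ we have
$b_j=O(x_j)+\sum_{K\subset J(F)\setminus\{j\}}g_K$, where
\[
|g_K|\le C\min\{s^{\#K},\ov\beta_{j,F^K}(\eta,s)\}\prod_{k\in K}\frac{x_k}{x_k+s}.
\]
The term $g_\emptyset$ equals $b_j$ on $F$, and has $\rho$-Lipschitz constant at
most $Cs^{-1/2}\ov\beta_{j,F}(\eta,s)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $\zeta\in F$ with $\rho(\zeta,\eta)\le\sqrt s$, and rescale by
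\[
x_i=x_i(\zeta)+\sqrt{s(s+x_i(\zeta))}\,\hat x_i,\qquad y=y(\zeta)+\sqrt s\,\hat y.
\]
In the variables $\hat z=(\hat x;\hat y)$, the ball $B(\zeta,\sqrt s)$ contains
a cube $[0,c]^d$, and $B(\zeta,\lambda\sqrt s)\subset\{|\hat z|\le C\lambda^2\}$
for $\lambda\ge1$. Let $F\subset G\subset H_j$. The $\hat z$-derivatives of
$b_j|_G$ of order $2M$ are $O(s^M)$. Its Taylor polynomial of degree $2M-1$ at
$\zeta$ is therefore bounded on the cube, and hence has coefficients bounded, by
$C\ov\beta_{j,G}(\eta,s)$. It follows that, within the chart,
\begin{equation}\label{taylor}
\|b_j|_G\|_{\cC^{d}(|\hat z|\le C\lambda^2)}\le C\lambda^{4M}\ov\beta_{j,G}(\eta,s).
\end{equation}
This gives (a) if $S+\rho^2(\eta,\eta')$ is small. Otherwise (a) is trivial,
since $\ov\beta_{j,F}(\eta,s)\ge s^M$ unless $b_j|_F\equiv0$.

For (b), let $R_k$ be the operation of setting $x_k=0$, and put
\[
g_K=\prod_{k\in K}(1-R_k)\prod_{k\in J(F)\setminus K}R_k\,b_j.
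\]
These terms sum to $R_jb_j$. Each is an iterated integral of
$\prod_{k\in K}\pa_{x_k}(b_j|_{F^K})$, and $\hat x_k=x_k/s$ is bounded for
$k\in J(F)$. The two bounds for $g_K$ follow from the smoothness of $b_j$ and
from~\eqref{taylor}. The last claim follows from~\eqref{taylor}, as $\hat z$ is
$Cs^{-1/2}$-Lipschitz on $D_{4s}(\eta)$.
\end{proof}

We can now bound the source term in~\eqref{conj}. The function
\[
\omega(s)=\sqrt s+\sum_j\frac{s\,x_j(\eta)}{(s+x_j(\eta))^2}
\]
satisfies $\omega\le C$ and $\int_0^1\omega(s)\,ds/s\le C$, uniformly in $\eta$.

\begin{lemma}\label{source}
There is an $A_0\ge1$ so that, if $E$ is $s$-near $\eta$, then on $D_s(\eta)$
\[
s\sum_{j\notin J(E)}\frac{b_j}{x_j}\,\pi_E(\cdot,s)\le C\omega(s)\pi_E(\cdot,s)
+C\sum_F\ov\gamma_{EF}(\eta,A_0s)\,\pi_F(\cdot,s).
\]
\end{lemma}
\begin{proof}
If $\rho(\eta,H_j)\ge3\sqrt s$, then $x_j\ge cx_j(\eta)\ge cs$ on $D_s(\eta)$,
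so $sb_j/x_j\le C\omega(s)$. Otherwise a component $F$ of $E\cap H_j$ is
$A_0s$-near $\eta$, and $s\pi_E/x_j\le\pi_F$. Apply Lemma~\ref{bern}(b) at scale
$A_0s$. The term $O(x_j)$ contributes $Cs\pi_E$. The term $g_K$ contributes at
most $C\ov\gamma_{EF^K}\pi_{F^K}$, because $E\subset(F^K)^j$, with equality only
if $K=\emptyset$.
\end{proof}

\subsection{The Outgoing Factors}
From~\eqref{defh} we see that $\pi_P\le h_G\le h_F\le C$ if $F\subset G$, and
likewise with bars.

\begin{lemma}\label{hlem}
\begin{enumerate}
\item[(a)] If $\rho(\xi,G)$ is small, then $\pi_G(\xi,t)\le C\un h_G(\xi,t)$.
\item[(b)] For all $\eta$ and $S$,
\[
\ov\gamma_{EF}(\eta,S)\,\ov h_F(\xi,t)\le
C\Big(1+\frac{S+\rho^2(\xi,\eta)}t\Big)^{2M}\ov h_E(\xi,t).
\]
Also $\un\beta_{j,F}(\xi,t)\,\un h_F(\xi,t)\le C\un h_{F^j}(\xi,t)$.
\item[(c)] For $t\le S$, each of $\ov h_F(\xi,t)$, $\ov h_F(\xi,S)$ is at most
$C(S/t)^C$ times the other.
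\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $K=\{k\in J(G):x_k(\xi)\ge ct\}$. If $c$ is small, then $G^K$ is
$t$-near $\xi$, and $\pi_G\le C\pi_{G^K}$.

(b) Since $E\subset F^j$, it suffices to treat $E=F^j$. Consider a term of
$\ov h_F$, with last face $G'=G^{j_1\cdots j_k}\supset F$. If
$G'\not\subset H_j$, then $G'\supset F^j$, and the same term occurs in
$\ov h_{F^j}$. Otherwise we append $j$ to the sequence. This produces a term of
$\ov h_{F^j}$ with the extra factor $\ov\beta_{j,G'}(\xi,t)$. As $G'$ is
$t$-near $\xi$, Lemma~\ref{bern}(a) bounds
$\ov\beta_{j,F}(\eta,S)\le\ov\beta_{j,G'}(\eta,S)$ in terms of this factor. The
second claim is proved in the same way.

(c) One direction holds term by term. For the other, take a term of
$\ov h_F(\xi,S)$. Bound $\pi_G(\xi,S)$ by $C\ov h_G(\xi,t)$ using (a), and then
absorb the factors $\ov\beta(\xi,S)$ one at a time using (b).
\end{proof}

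\begin{lemma}\label{lyap}
If $g$ is $1$-Lipschitz and $\tau$ is a bounded stopping time, then
\[
\bbE_\xi\Big[e^{-C\tau/s}\,\ov h_F(X_\tau,s)\,e^{g(X_\tau)/\sqrt s}\Big]\le
C\,\ov h_F(\xi,s)\,e^{g(\xi)/\sqrt s}.
\]
\end{lemma}
\begin{proof}
Let $\{\zeta_\alpha\}$ be a maximal $\sqrt s$-separated set. The balls
$D_s(\zeta_\alpha)$ have bounded overlap. Lemma~\ref{smooth} provides cutoffs
$\chi_\alpha$, supported in these balls and equal to $1$ on
$B(\zeta_\alpha,\sqrt s)$, with $|L^G\chi_\alpha|\le C/s$. Write
$\ov h_F(\zeta_\alpha,4s)=\sum_Ga_{\alpha G}\,\pi_G(\zeta_\alpha,4s)$ as
in~\eqref{defh}, and set
\[
H=\sum_{\alpha,G}e^{g(\zeta_\alpha)/\sqrt s}\,a_{\alpha G}\,
\frac{\chi_\alpha x_G}{\prod_{i\notin J(G)}(x_i(\zeta_\alpha)+s)}.
\]
Comparing terms shows that $H\ge c\,\ov h_F(\cdot,s)e^{g/\sqrt s}$. On
$D_s(\zeta_\alpha)$, Lemma~\ref{hlem} gives $\pi_G\le C\ov h_G$ and
$a_{\alpha G}\ov h_G\le C\ov h_F$, which proves the reverse bound.
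By~\eqref{conj} and Lemmas~\ref{source} and~\ref{hlem}, applying $L$ to the
quotient above gives at most $Cs^{-1}\ov h_G\one_{D_s(\zeta_\alpha)}$. Thus
$LH\le CH/s$, and $e^{-Ct/s}H(X_t)$ is a supermartingale.
\end{proof}

\subsection{The Incoming Factors}
Let $U_{EF}(s,t)$ be the fundamental matrix of~\eqref{deftheta}, so that
$\theta_F(t)=\sum_E\theta_E(s)U_{EF}(s,t)$. It is the sum over $k\ge0$ of the
contributions of paths $E=F_0,\dots,F_k=F$ with $k$ jumps,
\[
U^{(k)}_{EF}(s,t)=\sum\int\limits_{s<s_1<\dots<s_k<t}\
\prod_{l=0}^k\Big(\frac{s_{l+1}}{s_l}\Big)^{|F_l|}
\prod_{l=1}^k\gamma_{F_{l-1}F_l}(s_l)\frac{ds_l}{s_l},
\]
where $s_0=s$ and $s_{k+1}=t$. Note that either $|F|=|E|+1$ and
$\gamma_{EF}\le C$, or else $\gamma_{EF}\le s$. The following lemma is proved in
Appendix~\ref{appA}. It also holds with bars.

\begin{lemma}\label{chain}
There is an $N_0$, depending only on $P$, with the following property. For any
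$K\geq 1$, the fundamental matrix $\widetilde U$ defined by the rates
$K(\gamma_{EF}+\omega\delta_{EF})$ satisfies
\[
\widetilde U_{EF}(s,t)\le C\sum_{k\le N_0}U^{(k)}_{EF}(s,t)\le C'(t/s)^d.
\]
If only faces with $|F|\le n$ are allowed, then $d$ can be replaced by $n$.
\end{lemma}

\begin{lemma}\label{compare}
\begin{enumerate}
\item[(a)] $\ov h_F\le\un h_F+Ct^M$ and
$\ov\theta_F\le\un\theta_F+Ct^M\un\theta$ at scale $t$.
\item[(b)] Fix $\lambda\ge1$. If $t',t''\in[t/\lambda,t]$, then
$\ov\theta(\eta,t)\le C\ov\theta(\eta,t')$, and
\[
\ov\Theta_t(\xi,\eta)\le C\Big(1+\frac{\rho^2(\xi,\eta)}t\Big)^C
\sum_F\ov h_F(\xi,t')\,\ov\theta_F(\eta,t'').
\]
\item[(c)] If the weights are of finite type and $M$ is large, then
\[
\ov h_F(\xi,t)\le C\un h_F(\xi,t),\qquad
\ov\theta_F(\eta,t)\le C\un\theta_F(\eta,2^{N_0}t).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\ov\beta-\un\beta\le2s^M$, which gives the first claim. In vector
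notation,
\[
\ov\theta(t)-\un\theta(t)=\int_0^t\un\theta(s)\,(\ov\gamma-\un\gamma)(s)\,
\ov U(s,t)\,\frac{ds}s.
\]
The second claim follows, since $\un\theta$ increases, $\ov U\le C(t/s)^d$ and
$M>d$.

(b) Lemma~\ref{chain} gives the first claim. With Lemma~\ref{hlem}(b) it also
gives $\ov U_{EF}(t'',t)\ov h_F(\xi,t)\le C(1+\rho^2/t)^C\ov h_E(\xi,t)$. Now
use Lemma~\ref{hlem}(c).

(c) By compactness, there is a $k$ so that, if $b_F\not\equiv0$, then the
$k$-jet of $b_F$ is bounded away from zero on $F$. If $F$ is $s$-near $\eta$,
then $F\cap D_s(\eta)$ contains a coordinate cube of side $cs$. Taylor's theorem
then gives $\max_j\beta_{j,F}(\eta,s)\ge s^{M_0}$, with $M_0=k+1$. Take
$M>M_1=dM_0$.

Suppose that $\ov\beta_{j,F}(\eta,s)>0$. Every face $G$ with
$F\subset G\subset H_j$ then has $b_G\not\equiv0$. Choosing one index at a time,
we find distinct $j_1,\dots,j_q$, with $j_q=j$, for which
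\begin{equation}\label{cascade}
\beta_{j_l,F^{j_1\cdots j_{l-1}}}(\eta,s)\ge s^{M_0},\qquad l=1,\dots,q.
\end{equation}
Taking $\eta=\xi$ and $s=t$, Lemma~\ref{hlem}(b) gives
$t^{M_1}\un h_F\le C\un h_{F^{j_1\cdots j_q}}\le C\un h_{F^j}$. Hence
$\ov\beta_{j,F}\un h_F\le C\un h_{F^j}$ in all cases. Starting from
$\pi_G\le\un h_G$, this bounds each term of $\ov h_F$ by $C\un h_F$.

If $\ov\gamma_{EF}(s)>0$, then by~\eqref{cascade} the path
$E,F^{j_1\cdots j_{q-1}},\dots,F^{j_1},F$ shows that
$\un U_{EF}(s,2s)\ge cs^{M_1}$. As $\beta$ increases with $s$, for $k\le N_0$
and small $s$ we also have
$\ov\gamma_{EF}(s)\le\un\gamma_{EF}(2^ks)+2s^M$. Let $\ov\theta{}^{(k)}$ be the
contribution of paths with $k$ jumps. We show by induction that
$\ov\theta{}^{(k)}_F(t)\le C\un\theta_F(2^kt)$; the case $k=0$ is clear. Given
this for $k$,
\[
\ov\theta{}^{(k+1)}_F(t)\le C\sum_E\int_0^t\un\theta_E(2^ks)
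\Big[\un\gamma_{EF}(2^ks)+s^M\one_{\{\ov\gamma_{EF}(s)>0\}}\Big]
\Big(\frac ts\Big)^{|F|}\frac{ds}s.
\]
By~\eqref{deftheta}, the first term contributes at most $C\un\theta_F(2^kt)$.
Where the second is non-zero,
\[
s^{M_1}\un\theta_E(2^ks)\le C\un\theta_F(2^{k+1}s)\le
C(s/t)^{|F|}\un\theta_F(2^{k+1}t),
\]
and $s^{M-M_1}ds/s$ is integrable. This completes the induction, and
Lemma~\ref{chain} finishes the proof.
\end{proof}

\section{From Model Kernels to Heat Kernels}\label{sec4}
For a face $F$ and $\zeta\in F$, set
\[
W(\sigma)=V(\zeta,\sigma)\,\sigma^{-|F|}\prod_{i\notin J(F)}(x_i(\zeta)+\sigma).
\]
The next two lemmas are proved in Appendix~\ref{appB}. In both,
$\rho=\rho(\cdot,\zeta)$, and the constants are uniform in $\zeta$.

\begin{lemma}\label{model}
For a small fixed $r_1$, there is a positive smooth function $Z_\sigma$ on
$B(\zeta,r_1)$, $0<\sigma\le1$, so that, with $\Delta=1+\rho^2/\sigma$,
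\begin{gather}
C^{-1}\Delta^{-C}e^{-(1+C\rho)\rho^2/4\sigma}\le W(\sigma)Z_\sigma\le
C\Delta^Ce^{-(1-C\rho)\rho^2/4\sigma},\label{Zsize}\\
|(\pa_\sigma-L^F)Z_\sigma|+\Gamma(Z_\sigma,Z_\sigma)^{1/2}\le
C\sigma^{-1/2}\Delta^3Z_\sigma.\label{Zerr}
\end{gather}
\end{lemma}
\noindent We decrease $r_1$ so that $Cr_1\le\frac12$. We let $\chi$ be a cutoff,
supported in $B(\zeta,r_1)$ and equal to $1$ on $B(\zeta,r_1/2)$, with
derivatives bounded uniformly in $\zeta$.

\begin{lemma}\label{spread}
There is a $C$ so that, for each $A\ge2$, if $s\le\tau$ and $\tau$ is small
depending on $A$, then
\[
T^F_\tau\one_{B(\zeta,\sqrt s)}\ge A^{-C}e^{-\rho^2/4\tau}\,\frac{W(s)}{W(\tau)}
\qquad\text{where }\rho^2\le A\tau.
\]
\end{lemma}

We now fix $\eta\in P$. For $F$ that is $s$-near $\eta$, define
\[
f_{F,s}=V(\eta,s)^{-1}\,\pi_F(\cdot,s)\,\one_{D_s(\eta)}.
\]
If $\eta\in E^\circ$, we put $u_s(t,\xi)=s^{|E|}T_tf_{E,s}(\xi)$. The heat
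kernel will be obtained from $u_s$ as $s\to0$. Whenever $u_s$ appears, $s$ is so
small that $s\ll t$, and $\theta_F(\eta,s)=s^{|E|}\delta_{EF}$, with or without
bars.

\subsection{The Upper Bound}
\begin{proposition}\label{upper}
With $\rho=\rho(\xi,\eta)$,
\[
V(\eta,t)\,u_s(t,\xi)\le C\min\Big\{e^{-\rho^2/Ct}\,\ov\Theta_t(\xi,\eta),\
e^{-\rho^2/4t+C\rho/\sqrt t}\,\ov\theta(\eta,t)\Big\}.
\]
\end{proposition}
\begin{proof}
We first prove a bound with polynomial decay. Fix $\xi$, $t$ and a large $N$,
and set
\[
m_F(S)=\sup\{T_\tau f_{F,S}(\xi):(t-S)_+\le\tau\le t\}.
\]
This is lower semicontinuous in $S$, and at most $1/V(\eta,S)$. Let $E$ be any
face $s$-near $\eta$, with $s\le t$. Apply Lemma~\ref{model} at the point of $E$
nearest to $\eta$, and put $v_\sigma=s^{-|E|}x_E\chi Z_\sigma$ for
$s\le\sigma\le t$. Then $f_{E,s}\le Cv_s$, and for $t-s\le\tau\le t$,
\begin{equation}\label{duh}
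T_\tau v_s=T_{\tau+s-t}v_t+\int_s^tT_{\tau+s-\sigma}(L-\pa_\sigma)v_\sigma\,d\sigma.
\end{equation}
A Gaussian at scale $\sigma$, cut off at radius $r_1$, is at most
$C\int_\sigma^{s_1}(\sigma/S)^N\one_{D_S}\,dS/S$ for any $N$, where $s_1=Cr_1^2$
is small. So~\eqref{conj} and Lemmas~\ref{model} and~\ref{source} give
\begin{align*}
v_\sigma&\le C\Big(\frac\sigma s\Big)^{|E|}\int_\sigma^{s_1}
\Big(\frac\sigma S\Big)^Nf_{E,S}\,\frac{dS}S,\\
\sigma(L-\pa_\sigma)v_\sigma&\le C\Big(\frac\sigma s\Big)^{|E|}\sum_F
\int_\sigma^{s_1}\Big(\frac\sigma S\Big)^N\tilde\gamma_{EF}(S)\,f_{F,S}\,\frac{dS}S,
\end{align*}
where $\tilde\gamma_{EF}=\ov\gamma_{EF}+\omega\delta_{EF}$, and we have replaced
$A_0S$ by $S$ in the second line. We insert these bounds in~\eqref{duh}. For
$S\ge\sigma$, the time $\tau+s-\sigma$ is admissible in the definition of
$m_F(S)$. Integrating in $\sigma$, we obtain
\[
m_E(s)\le C\Big(\frac ts\Big)^{|E|}I_E+C\sum_F\int_s^t
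\Big(\frac Ss\Big)^{|E|}\tilde\gamma_{EF}(S)\,m_F(S)\,\frac{dS}S,
\]
where
\[
I_E=\int_t^{s_1}\Big(\frac tS\Big)^N\Big[m_E(S)+\sum_F\ov\gamma_{EF}(S)m_F(S)\Big]
\frac{dS}S.
\]
For $S\ge t$, Lemmas~\ref{hlem}(a) and~\ref{lyap}, with $g=-\rho(\cdot,\eta)$,
show that
\[
m_F(S)\le CV(\eta,S)^{-1}\,\ov h_F(\xi,S)\,e^{-\rho/\sqrt S}.
\]
Lemma~\ref{hlem}(b),(c) then gives
$I_E\le CV(\eta,t)^{-1}\ov h_E(\xi,t)(1+\rho^2/t)^{-N'}$, where $N'\to\infty$
with $N$. Iterating the Volterra inequality for $m_E$ bounds it by
$C\sum_F\widetilde U_{EF}(s,t)I_F$. By Lemma~\ref{chain},
\begin{equation}\label{poly}
u_s(\tau,\xi)\le C\Big(1+\frac{\rho^2}t\Big)^{-N'}
\frac{\ov\Theta_t(\xi,\eta)}{V(\eta,t)}\qquad\text{for }t-s\le\tau\le t.
\end{equation}
This proves the proposition for $\rho\le K\sqrt t$, where $K\ge4$ is a constant
chosen below.

For larger $\rho$, let $\tau^*$ be the hitting time of $\ov{D_t(\eta)}$. Given
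$\tau\le t$, apply~\eqref{poly} with $\max\{\tau,s\}$ in place of $t$. If $N'$
is large, then Lemma~\ref{hlem}(c) shows that
$u_s(\tau,\cdot)\le C\ov\Theta_t(\cdot,\eta)/V(\eta,t)$ at distance $2\sqrt t$
from $\eta$. By the strong Markov property,
\[
V(\eta,t)\,u_s(t,\xi)\le C\sum_F\ov\theta_F(\eta,t)\,
\bbE_\xi\big[\ov h_F(X_{\tau^*},t);\ \tau^*\le t\big].
\]
Use Lemma~\ref{lyap} at the scale $S=(Kt/\rho)^2\le t$, with
$g=-\rho(\cdot,\eta)$, and then Lemma~\ref{hlem}(c). The expectation is at most
\[
C(t/S)^Ce^{Ct/S-\rho/2\sqrt S}\,\ov h_F(\xi,t).
\]
For $K$ large this gives the first bound.

For the second, the expectation is at most $C\,\mathbb P_\xi(\tau^*\le t)$.
Smooth $g=\rho(\cdot,\eta)$ by Lemma~\ref{smooth}, with $\delta=\sqrt t$. For
$\lambda>0$ we have
\[
Le^{-\lambda g_\delta}\le\big(\lambda^2(1+C\sqrt t)+C\lambda/\sqrt t\big)
e^{-\lambda g_\delta}.
\]
Optional stopping, with $\lambda=\rho/2t$, gives
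$\mathbb P_\xi(\tau^*\le t)\le e^{-\rho^2/4t+C\rho/\sqrt t}$.
\end{proof}

\subsection{The Lower Bound}
\begin{lemma}\label{moves}
Fix $A\ge1$ and let $\Lambda=d+1$. Suppose that $E$ is $s$-near $\eta$.
\begin{enumerate}
\item[(a)] If $\tau\ge s$, then $T_\tau f_{E,s}\ge c(\tau/s)^{|E|}f_{E,A\tau}$.
\item[(b)] If $\tau\ge\Lambda s$, then for every $F$,
\[
T_\tau f_{E,s}\ge c\int_s^{\tau/\Lambda}\Big(\frac\sigma s\Big)^{|E|}
\un\gamma_{EF}(\eta,\sigma)\,T_{\tau-\Lambda\sigma}f_{F,\sigma}\,\frac{d\sigma}\sigma.
\]
\item[(c)] If $E=F^j$, then
$T_{(2\Lambda+2)s}f_{E,s}\ge c\,\un\beta_{j,F}(\eta,s)f_{F,s}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta$ be the point of $E$ nearest to $\eta$. Then
$f_{E,s}\ge cs^{-|E|}x_E\one_{B(\zeta,\sqrt s)}/W(s)$.
Proposition~\ref{identity} and Lemma~\ref{spread} give (a), and also, for
$j\notin J(E)$,
\begin{equation}\label{birth}
T_\tau f_{E,s}\ge c\int_s^\tau\Big(\frac\sigma s\Big)^{|E|}
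T_{\tau-\sigma}\Big(\frac{b_j}{x_j}f_{E,4\sigma}\Big)d\sigma.
\end{equation}

A weight that is large on $F$ may have zeros very close to $F$, so we cannot
simply bound $b_j$ from below. Instead we claim that, for $j\in J(F)$,
\begin{equation}\label{claim}
\un\beta_{j,F}(\eta,\sigma)f_{F,4\sigma}\le
C\sum_{l=1}^{|F|}T_{l\sigma}(b_jf_{F,4\sigma}).
\end{equation}
We use induction on $|F|$, and may assume that $\un\beta_{j,F}>0$. Then
$\beta_{j,F^K}\ge\sigma^{M+1}$ for all $K\subset J(F)\setminus\{j\}$. So
Lemma~\ref{bern}(b), applied with $M+1$, holds with $\un\beta$ in place of
$\ov\beta$. Choose $\zeta'\in F\cap D_\sigma(\eta)$ with
$b_j(\zeta')\ge\frac34\beta_{j,F}$. For a small fixed $\delta$ we have
$g_\emptyset\ge\frac12\beta_{j,F}$ on $D_{\delta\sigma}(\zeta')$.
By~\eqref{ext} the term $O(x_j)$ is $O(b_j)$, and therefore
\[
\un\beta_{j,F}\,f_{F,4\sigma}\one_{D_{\delta\sigma}(\zeta')}\le
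Cb_jf_{F,4\sigma}+C\sum_{K\ne\emptyset}\un\beta_{j,F^K}f_{F^K,4\sigma}.
\]
Apply $T_\sigma$. On the left use (a), centered at $\zeta'$. On the right use
the inductive hypothesis and $f_{F^K,4\sigma}\le f_{F,4\sigma}$; the sum is
empty if $|F|=1$. This proves~\eqref{claim}.

Now suppose that $\un\gamma_{EF}(\eta,\sigma)>0$, with associated index $j$.
Then $x_j\le C\sigma$ on $D_{4\sigma}(\eta)$, and
$J(F)\subset J(E)\cup\{j\}$. Hence
$f_{E,4\sigma}/x_j\ge c\sigma^{-1}f_{F,4\sigma}$. For each $l=1,\dots,|F|$,
replace $\sigma$ by $(\Lambda-l)\sigma$ in~\eqref{birth} to get
\[
T_\tau f_{E,s}\ge c\int_s^{\tau/\Lambda}\Big(\frac\sigma s\Big)^{|E|}
\one_{\{\un\gamma_{EF}>0\}}\,T_{\tau-\Lambda\sigma}T_{l\sigma}(b_jf_{F,4\sigma})\,
\frac{d\sigma}\sigma.
\]
Summing over $l$ and using~\eqref{claim} gives (b).

For (c), suppose that $\un\beta_{j,F}(s)>0$. Then
$\beta_{j,F}(\sigma)\ge\beta_{j,F}(s)\ge\sigma^{M+2}$ for $\sigma\in[s,2s]$.
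Apply (b) with $M+1$ in place of $M$, keep only these $\sigma$, and finish
with (a).
\end{proof}

\begin{proposition}\label{lower}
For each $\ep>0$ there is a $\lambda\geq1$ so that, with $t'=t/\lambda$ and
$\rho=\rho(\xi,\eta)$,
\[
V(\eta,t)\,u_s(t,\xi)\ge c\max\Big\{e^{-C\rho^2/t}\,\un\Theta_{t'}(\xi,\eta),\
e^{-(1+\ep)\rho^2/4t}\,\un h_P(\xi,t')\,\un\theta(\eta,t')\Big\}.
\]
\end{proposition}
\begin{proof}
Fix a face $F$ with $\un\theta_F(\eta,t')>0$, and a term of $\un h_F(\xi,t')$,
with first face $G$ and last face $G'\supset F$. We divide $[0,t]$ into three
stages.

\emph{Near $\eta$.} Let $\tau_1=(N_0\Lambda+1)t'$. Iterate Lemma~\ref{moves}(b)
along a path with at most $N_0$ jumps, keeping all scales below $t'$, and finish
with Lemma~\ref{moves}(a). By Lemma~\ref{chain},
\[
u_s(\tau_1,\cdot)\ge c\,\un\theta_F(\eta,t')f_{F,t'}\ge
c\,\un\theta_F(\eta,t')f_{G',t'}.
\]

\emph{From $\eta$ to $\xi$.} The face $G'$ is $t'$-near both points. Join its
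nearest points to them by a curve in $G'$ of length $\ell\le C(\rho+\sqrt t)$.
If $G'=P$, we can take $\ell\le\rho+\sqrt t$. Write
$\phi_{\zeta,\sigma}=\pi_{G'}(\cdot,\sigma)\one_{B(\zeta,\sqrt\sigma)}$. If
$\zeta,\zeta'\in G'$ and $\rho^2(\zeta,\zeta')\le R\sigma$, then
Proposition~\ref{identity} and Lemma~\ref{spread} give
\[
T_\sigma\phi_{\zeta,\sigma}\ge R^{-C}e^{-(\sqrt R+1)^2/4}\phi_{\zeta',\sigma}
\ge e^{-(1+\ep)R/4}\phi_{\zeta',\sigma},
\]
provided that $R=R(\ep)$ is large. Given $\tau\in[t/2,t]$, let
$k=\lceil\ell^2/(R\tau)+\tau/t'\rceil$ and $\sigma=\tau/k\leq t'$. Use the last
inequality $k$ times along the curve, and then Lemma~\ref{moves}(a) for time
$t'$. Passing from scale $t'$ to $\sigma$ and back costs a power of $k$, so
\[
T_{\tau+t'}\big(\pi_{G'}(\cdot,t')\one_{D_{t'}(\eta)}\big)\ge
c\,e^{-(1+2\ep)\ell^2/4\tau}\,\pi_{G'}(\cdot,t')\one_{D_{t'}(\xi)}.
\]

\emph{Near $\xi$.} At most $d$ applications of Lemma~\ref{moves}(c), centered at
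$\xi$, lead from $G'$ down to $G$. Evaluating at $\xi$ produces the chosen term
of $\un h_F(\xi,t')$.

If $\lambda$ is large, then we can choose $\tau\ge(1-\ep)t$ so that the total
time is exactly $t$. Summing over the terms and over $F$ gives the first bound.
The terms of $\un h_P$ have $G'=P$, and can be used with every $F$. This gives
the second bound, after renaming $\ep$.
\end{proof}

\section{Applications to Population Genetics}
\subsection{Heat Kernel Estimates}
\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $\eta\in E^\circ$. As $s\to0$, we have $\pi_E(\cdot,s)\to1$ on $D_s(\eta)$,
and
\[
s^{-|E|}V(\eta,s)\asymp s^{b_E(\eta)+(d-|E|)/2}
\prod_{i\notin J(E)}x_i(\eta)^{b_i(\eta)+1/2}\asymp
s^{b_E(\eta)}\nu_E(D_s(\eta)).
\]
Thus, for $s$ small depending on $\eta$, the function
\[
\tilde u_s(t,\xi)=\frac{T_t\one_{D_s(\eta)}(\xi)}{s^{b_E(\eta)}\nu_E(D_s(\eta))}
\]
is comparable to $u_s(t,\xi)$, with constants independent of $\eta$. By
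Proposition~\ref{upper} and~\eqref{pop}, it converges in
$\CI((0,\infty)\times P)$ along a sequence $s\to0$. Call the limit
$p_t(\xi,\eta)$. It satisfies $p_{t+\tau}(\cdot,\eta)=T_\tau p_t(\cdot,\eta)$,
and the bounds in Propositions~\ref{upper} and~\ref{lower}.

The transition probability from $\xi$ at time $t$ has finite upper density with
respect to $\nu_E$ at every point of $E^\circ$, and $\nu_E$ is locally doubling
there. By the differentiation theorem for measures, its restriction to $E^\circ$
is absolutely continuous, with density $\lim s^{b_E(\eta)}\tilde u_s$ almost
everywhere. This limit is $p_t(\xi,\eta)$ where $b_E=0$, and zero elsewhere. So
the kernel is $p_t\,d\nu$.

By Lemma~\ref{compare}(a),(b), we have
$\un\theta(\eta,t')\asymp\ov\theta(\eta,t)\asymp\theta(\eta,t)$. Also
$\un h_P(\xi,t')\ge\pi_P(\xi,t)$, and~\eqref{main1} follows. The threshold $t_0$
need not depend on $\ep$, as $\rho^2/t$ is bounded when $t$ is bounded below.
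For $t\ge t_0$ use the Markov property. Finally, there is always a face $G$ that
is $t'$-near $\xi$ with $\pi_G(\xi,t')\ge c$. If the weights are positive, this
shows that $\un h_P\ge c$.
\end{proof}

\begin{remark}\label{positive}
For positive weights and interior $\eta$, we have
$\theta(\eta,t)\asymp\prod_i(1+t/x_i(\eta))$. The upper bound follows from the
last claim of Lemma~\ref{chain}, applied between consecutive values of
$\rho^2(\eta,H_i)$. For the lower bound, take the path that enters the $H_i$
with $x_i(\eta)\le ct$ in order of increasing $x_i(\eta)$, at scales comparable
to $x_i(\eta)$. Since $\mu_L(B(\eta,\sqrt t))\asymp V(\eta,t)/\prod(x_i+t)$,
this identifies $\theta\,d\nu/V$ as stated in the introduction.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\Delta=1+\rho^2/t$, and let $t'$ be as in Proposition~\ref{lower}.
Lemma~\ref{compare}(a),(b) gives
\[
\ov\Theta_t\le\Theta_t+Ct^M\theta,\qquad
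\Theta_t\le\ov\Theta_t\le C\Delta^C(\un\Theta_{t'}+t^M\theta).
\]
With Propositions~\ref{upper} and~\ref{lower} this proves~\eqref{main2} for
small $t$. For $t\le t_0$ bounded below, the error term dominates. If the
weights are of finite type, then Lemma~\ref{compare}(b),(c), with
$t''=2^{-N_0}t'$, gives
\begin{equation}\label{ft}
\ov\Theta_t\le C\Delta^C\un\Theta_{t'}\le C'\Delta^C\Theta_t.
\end{equation}
The powers of $\Delta$ are absorbed by the Gaussians, so we can take
$\mathcal E=0$.

Conversely, suppose that~\eqref{main2} holds with $\mathcal E=0$. Fix a face
$F$, a point $\zeta_0\in F$, and $j\in J(F)$. Let $G=F^j$, and
$a(r)=\sup\{b_F(\zeta):\zeta\in F\cap B(\zeta_0,r)\}$. For small $t$, choose
$\xi\in F$ with $\rho(\xi,\zeta_0)\le\sqrt t$ and $\pi_F(\xi,t)\ge c$. Choose
$\eta\in G^\circ$ with $\rho(\eta,\zeta_0)\le C\sqrt t$ and
$\rho^2(\eta,H_i)>2t$ for all $i\notin J(G)$. Then
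$\Theta_s(\cdot,\eta)=s^{|G|}h_G(\cdot,s)$ for $s\le2t$.

Let $\zeta\in F\cap B(\zeta_0,8\sqrt t)$. On $B(\zeta,\sqrt t)$ we have
$h_G(\cdot,t)\ge b_j(\zeta)\pi_F(\cdot,t)$. The assumed lower bound for $p_t$,
the identity $p_{2t}=T_tp_t$, and Lemma~\ref{moves}(a) give
\[
V(\eta,t)\,p_{2t}(\xi,\eta)\ge c\,t^{|G|}b_j(\zeta).
\]
On the other hand, a non-zero term of $h_G(\xi,2t)$ starts at a face contained
in $F$, and ends at one that is not. The first index in $J(F)$ that occurs in it
contributes a factor of at most $a(4\sqrt t)$. So the assumed upper bound gives
\[
V(\eta,t)\,p_{2t}(\xi,\eta)\le C\,t^{|G|}a(4\sqrt t).
\]
As $j$ and $\zeta$ were arbitrary, $a(2r)\le Ca(r)$ for all small $r$. If $b_F$
vanishes to infinite order at $\zeta_0$, then $a(r)=O(r^k)$ for every $k$, and
this forces $b_F$ to vanish near $\zeta_0$. The zeros of infinite order thus
form an open and closed subset of the connected set $F$.
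\end{proof}

As an illustration, consider three types, of which the first two mutate into
each other:
\[
L=\sum_{i,j=1}^2(x_i\delta_{ij}-x_ix_j)\pa_{x_i}\pa_{x_j}
+(x_2-x_1)(\pa_{x_1}-\pa_{x_2}).
\]
The weights are $x_2$ on $H_1$ and $x_1$ on $H_2$, as in the example used
in~\cite[\S1]{EP2} to show what can go wrong without cleanness. Let
$\xi=(x_1,x_2)$, and let $\eta=(z_1,z_2)$ be interior, with all four coordinates
at most $ct$. Put $\ell_1=z_2/z_1+\log(t/z_1)$, and define $\ell_2$
symmetrically. Then
\[
h_P\asymp\frac{x_1x_2}{t^2}+x_1+x_2,\qquad h_{H_1}\asymp\frac{x_2}t+x_1,\qquad
ct\ell_1\le\theta_{H_1}\le Ct(\ell_1+t\ell_2),
\]
while $\theta_P=1$, and $\theta_F=0$ for the vertex. By Theorem~\ref{thm2}, the
transition density with respect to Lebesgue measure is comparable to
\[
\frac{z_1^{z_2}z_2^{z_1}}{t^2}\Big[\frac{x_1x_2}{t^2}+(x_2+tx_1)\ell_1
+(x_1+tx_2)\ell_2\Big].
\]
So logarithms, which are of lower order for positive weights, can appear in the
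leading singularity.

\subsection{Regularity Results}
\begin{proof}[Proof of Corollary~\ref{cor1}]
For fixed $t\le t_0$, Theorem~\ref{thm1} and Lemma~\ref{compare}(b) give
\[
c_t\,\pi_P(\xi,t)\,d\mu\le p_t(\xi,\cdot)\,d\nu\le C_t\,d\mu.
\]
The lower bound shows that $\mu$ is finite, and proves the converse statement.
The upper bound shows that $T_tf$ is bounded for $f\in L^1(d\mu)$, and
then~\eqref{pop} applies. For the last statement, integrate both bounds in $\xi$
against the stationary distribution.
\end{proof}

\subsection{Harnack Inequalities}
\begin{proof}[Proof of Theorem~\ref{thm3}]
Let $\Psi(\xi,\eta)=\ov\Theta_{r^2}(\xi,\eta)/V(\eta,r^2)$.
Proposition~\ref{upper} and Lemmas~\ref{hlem}(c) and~\ref{compare}(b) show that,
for all $\xi,\eta$,
\begin{equation}\label{H1}
p_\tau(\xi,\eta)\le C\Psi(\xi,\eta)\qquad\text{if }\tau\le4r^2\text{ and }
\tau+\rho^2(\xi,\eta)\ge r^2/2.
\end{equation}
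In either case of the theorem we also have
\begin{equation}\label{H2}
p_\tau(\xi',\eta)\ge c\Psi(\xi',\eta)\qquad\text{if }r^2\le\tau\le4r^2
\text{ and }\eta\in B(\zeta,3r).
\end{equation}
This follows from~\eqref{ft} and Proposition~\ref{lower} in the first case, and
from~\eqref{main1} in the second.

Let $A\ge4$, let $\tau_A$ be the exit time from $B(\zeta,Ar)$, and let
$p^A\le p$ be the density of the process killed at $\tau_A$. For $\tau,\eta$ as
in~\eqref{H2}, the strong Markov property,~\eqref{H1}, and Lemma~\ref{lyap} with
$g=\rho(\cdot,\zeta)$, give $\nu$-almost everywhere
\[
p_\tau(\xi',\eta)-p^A_\tau(\xi',\eta)\le
C\,\bbE_{\xi'}[\Psi(X_{\tau_A},\eta);\ \tau_A<\tau]\le Ce^{-A}\Psi(\xi',\eta).
\]
We fix $A$ so large that~\eqref{H2} also holds for $p^A$.

We next write $u$ as a limit of potentials carried by the shell
\[
\mathcal O=\big((0,4r^2)\times B(\zeta,3r)\big)\setminus
\{(s,\eta):s\ge r^2/2,\ \rho(\eta,\zeta)\le2r\}.
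\]
Run the process $(t-\sigma,X_\sigma)$ until $\sigma=\sigma^*=\min\{t,\tau_A\}$.
Let $I$ be the time that it spends in $\mathcal O$, and for $\lambda>0$ set
\[
w_\lambda(t,\xi)=\bbE_\xi\big[e^{-\lambda I}u(t-\sigma^*,X_{\sigma^*})\big]\ge0.
\]
Optional stopping gives $w_0=u$. Writing $1-e^{-\lambda I}$ as an integral along
the path and using the Markov property, we find that
\[
(u-w_\lambda)(t,\xi)=\int_0^t\!\!\int p^A_{t-s}(\xi,\eta)\,
(\lambda\one_{\mathcal O}w_\lambda)(s,\eta)\,d\nu(\eta)\,ds.
\]
The same formula holds at $(t',\xi')$. If $(s,\eta)\in\mathcal O$ and $s<t$,
then~\eqref{H1} applies to $p^A_{t-s}(\xi,\eta)$, and~\eqref{H2} applies to
$p^A_{t'-s}(\xi',\eta)$. Hence
\[
(u-w_\lambda)(t,\xi)\le
C\max_F\frac{\ov h_F(\xi,r^2)}{\ov h_F(\xi',r^2)}\,u(t',\xi').
\]
Paths are continuous, so $I>0$ almost surely, and $w_\lambda(t,\xi)\to0$ as
$\lambda\to\infty$. In the first case $\ov h_F\asymp h_F$, by
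Lemma~\ref{compare}(c). In the second case the maximum is at most $C/\delta$.
\end{proof}

\begin{remark}\label{optimal}
Suppose that $G$ is $4r^2$-near $\zeta$. Choose $\eta\in G^\circ$ within $Cr$ of
$\zeta$, with $\rho^2(\eta,H_i)>5r^2$ for $i\notin J(G)$. For weights of finite
type, Theorem~\ref{thm2} shows that the solution $p_{t+r^2}(\cdot,\eta)$ is
comparable to a multiple of $h_G(\cdot,r^2)$ on $[0,4r^2]\times B(\zeta,r)$. On
$B(\zeta,r)$, every $h_F(\cdot,r^2)$ is comparable to the sum of these $h_G$
over $G\supset F$. So the factor in~\eqref{main3} is attained, up to a constant.
\end{remark}

We close with three questions that our results leave open.
\begin{enumerate}
\item For weights that are not of finite type, is there a usable two-sided
estimate with no error term? By Theorem~\ref{thm2}, it cannot be given by
$\Theta_t$.
\item What is the sharp Gaussian exponent in~\eqref{main2} when $\xi$ lies on a
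face that the process cannot leave? It should involve the distance within that
face.
\item Does $p_t$ have a full asymptotic expansion near the zeros of analytic
weights?
\end{enumerate}

\appendix
\section{Proof of Lemma~\ref{chain}}\label{appA}
For a set $\mathcal S$ of faces, let $\widetilde U^{\mathcal S}$ be the sum over
paths that stay in $\mathcal S$. Let $n=\max\{|F|:F\in\mathcal S\}$, and
\[
y(t)=\sum_{F\in\mathcal S}\lambda^{|F|}\widetilde U^{\mathcal S}_{EF}(s,t).
\]
A jump that increases the codimension starts at a face of codimension at most
$n-1$, increases it by one, and has bounded rate. All other rates are at most
$C\omega$. If $\lambda$ is a small constant, it follows that
$ty'\le(n+C\omega(t))y$. Therefore
\begin{equation}\label{growth}
\widetilde U^{\mathcal S}_{EF}(s,t)\le C(t/s)^n.
\end{equation}

We now show, by induction on $\#\mathcal S$, that $\widetilde U^{\mathcal S}$ is
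at most a constant times the contribution of paths with a bounded number of
jumps, none of which is from a face to itself. Choose $F_*\in\mathcal S$ with
$|F_*|=n$. Paths that avoid $F_*$ are covered by the inductive hypothesis. Split
any other path at its first entrance to $F_*$, at scale $s'$, and its last exit,
at scale $t'$. The middle parts sum to
$\widetilde U^{\mathcal S}_{F_*F_*}(s',t')$. By~\eqref{growth}, this is at most
a constant times the weight $(t'/s')^n$ of the path that remains at $F_*$. The
initial and final parts, if present, lie in $\mathcal S\setminus\{F_*\}$, and
the inductive hypothesis applies to them. The bound on the number of jumps thus
increases from $N$ to at most $2N+2$. Finally, on paths with at most $N_0$ jumps
the factor $K$ costs at most $K^{N_0}$.\qed

\section{Lemmas for Section~\ref{sec4}}\label{appB}
\begin{proof}[Proof of Lemma~\ref{model}]
We first remove the cross terms of $L$ at $\zeta$. Let $x'=x(\zeta)$ in a chart.
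For a symmetric matrix $\alpha$, put
\[
\tilde x_i=e_ix_i,\qquad e_i=\exp\sum_k\alpha_{ik}(x_k-x_k').
\]
With $Q=\operatorname{diag}(x_i)$, and $a=(a_{ik})$ taken symmetric, we compute
\begin{gather*}
\Gamma(\tilde x_i,\tilde x_k)=\delta_{ik}e_i\tilde x_i+\tilde x_i\tilde x_k\tilde a_{ik},\\
\tilde a=2\alpha+\alpha Q\alpha+(1+\alpha Q)a(1+Q\alpha).
\end{gather*}
Since $Q$ is small, the contraction principle gives a bounded $\alpha$ with
$\tilde a(\zeta)=0$. Subtracting a linear function of $\tilde x$ from $y$, we
arrange that $\Gamma(\tilde x_i,\tilde y_l)/\tilde x_i$ vanishes at $\zeta$. An
affine change then makes $\tilde y=0$ and
$\Gamma(\tilde y_k,\tilde y_l)=\delta_{kl}$ at $\zeta$. These coordinates are
uniformly smooth. Dropping the tildes, we have
\[
L^F=\sum_i(x_i\pa_{x_i}^2+a_i\pa_{x_i})+\sum_l\pa_{y_l}^2+\mathcal R,
\]
where $a_i=b_i(\zeta)$ for $i\in J(F)$, and $a_i=b_i(\zeta)+2$ otherwise. The
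remainder $\mathcal R$ is a combination of
\[
x_i\pa_{x_i}^2,\quad\pa_{x_i},\quad x_ix_k\pa_{x_i}\pa_{x_k},\quad
x_i\pa_{x_i}\pa_{y_l},\quad\pa_{y_k}\pa_{y_l}
\]
with coefficients $O(\rho)$, and of $x_i\pa_{x_i}$, $\pa_{y_l}$, $1$ with
bounded coefficients. In the variables $(2\sqrt x;y)$ the metric is Euclidean up
to $O(\rho)$, so
\[
4\sum_i\Big(\sqrt{x_i}-\sqrt{x_i'}\Big)^2+|y|^2=\rho^2(1+O(\rho)).
\]

Let $Z_\sigma=\sigma^{-m/2}e^{-|y|^2/4\sigma}\prod_iq_i$, where
\[
q_i=\begin{cases}\sigma^{-a_i}e^{-x_i/\sigma}&\text{for }i\in J(F),\\
\sigma^{-a_i}e^{-(x_i+x_i')/\sigma}\,\psi_{a_i}(x_ix_i'/\sigma^2)&\text{otherwise,}
\end{cases}
\]
and $\psi_a(z)=z^{(1-a)/2}I_{a-1}(2\sqrt z)$, with $I_{a-1}$ the modified Bessel
function. Each factor solves
$\pa_\sigma q_i=(x_i\pa_{x_i}^2+a_i\pa_{x_i})q_i$. The standard asymptotics of
$I_{a-1}$ give, uniformly for $a$ in a compact subset of $[2,\infty)$,
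\[
\psi_a(z)\asymp(1+\sqrt z)^{\frac12-a}e^{2\sqrt z},\qquad
\frac{\psi_a'}{\psi_a}=O(1),\qquad
\sqrt z\,\frac{\psi_a'}{\psi_a}=1+O\Big(\frac1{1+\sqrt z}\Big).
\]
The first relation yields~\eqref{Zsize}. The other two, used for
$x_i\le\sigma$ and $x_i\ge\sigma$ respectively, give the first of the bounds
\[
|\pa_{x_i}q_i|\le\frac{C\Delta q_i}{\sqrt{\sigma(\sigma+x_i)}},\qquad
|\pa_\sigma q_i|\le\frac{C\Delta q_i}\sigma.
\]
The second follows from the last relation. Both are immediate for $i\in J(F)$.
The equation for $q_i$ then bounds $|x_i\pa_{x_i}^2q_i|$ by
$C\Delta q_i/\sigma$. Hence
\[
|\mathcal RZ_\sigma|\le C(\rho\sigma^{-1}\Delta^2+\sigma^{-1/2}\Delta)Z_\sigma,
\]
and~\eqref{Zerr} follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{spread}]
Let $\Phi=-\log(\kappa WZ)$. If $\kappa$ is a small constant, then
$\Phi\asymp\Delta$ by~\eqref{Zsize}, and $\Phi\ge8\sigma|W'|/W$. With
$\ep=\sigma^{1/4}\le\frac12$, define
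\[
w^\pm_\sigma=\chi Z_\sigma e^{\pm\ep\Phi}.
\]
For some constant $C_1$ we have
$\chi e^{-C_1\Delta}\le\kappa Ww^\pm\le\chi e^{-\Delta/C_1}$. Where $\chi=1$, a
direct computation using~\eqref{Zerr} gives
\begin{align*}
\pm\frac{(\pa_\sigma-L^F)w^\pm}{w^\pm}&=\ep(1\mp\ep)\Gamma(\Phi,\Phi)
+\frac{\ep\Phi}{4\sigma}-\frac{\ep W'}W+O(\sigma^{-1/2}\Phi^3)\\
&\ge\tfrac18\sigma^{-3/4}\Phi-C\sigma^{-1/2}\Phi^3.
\end{align*}
This can be negative only if $\Phi\ge c\sigma^{-1/8}$, and there
$\sigma^{-1/2}\Phi^3w^\pm$ is bounded. Where $\chi\ne1$, all terms are
$O(e^{-c/\sigma})$. Thus $\pm(\pa_\sigma-L^F)w^\pm\ge-C$ on $P$, and Duhamel's
formula gives
\[
T^F_\tau w^-_\sigma\ge w^-_{\sigma+\tau}-C\tau,\qquad
T^F_\tau w^+_\sigma\le w^+_{\sigma+\tau}+C\tau.
\]

Let $K=2C_1^2$ and $s'=\delta s$, where $\delta\le1/K$. Outside
$B(\zeta,\sqrt s)$ we have $w^-_{s'}\le\delta'w^+_{Ks'}$, with
$\delta'=Ce^{-1/(2C_1\delta)}$. Therefore
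\[
\one_{B(\zeta,\sqrt s)}\ge\kappa W(s')\big(w^-_{s'}-\delta'w^+_{Ks'}\big).
\]
Apply $T^F_\tau$, and evaluate where $\rho^2\le A\tau$. If $\tau$ is small
depending on $A$, then $\rho^3/\tau$ and $\ep\Phi$ are bounded there, and
$\chi=1$. Since $W\le C$, the estimate~\eqref{Zsize} gives
\[
T^F_\tau\one_{B(\zeta,\sqrt s)}\ge\kappa\,\frac{W(s')}{W(\tau)}
\Big(cA^{-C}e^{-\rho^2/4\tau}-C\delta'-C\tau\Big).
\]
Take $\delta=1/(C_2A)$ with $C_2$ large, and $\tau$ small depending on $A$. The
last two terms are then at most half of the first. As
$W(s')\ge\delta^CW(s)$, the lemma follows.
\end{proof}

\begin{small}
\begin{thebibliography}{99}
\bibitem{BG} C.~J. Burden and R.~C. Griffiths, \emph{The transition distribution
of a sample from a Wright--Fisher diffusion with general small mutation rates},
arXiv:1812.05236.

\bibitem{EMbook} C.~L. Epstein and R.~Mazzeo, \emph{Degenerate Diffusion
Operators Arising in Population Biology}, Annals of Mathematics Studies 185,
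Princeton University Press, 2013.

\bibitem{EM} C.~L. Epstein and R.~Mazzeo, \emph{Harnack inequalities and
heat-kernel estimates for degenerate diffusion operators arising in population
biology}, Appl. Math. Res. Express (2016); arXiv:1406.1426.

\bibitem{EP1} C.~L. Epstein and C.~A. Pop, \emph{The Feynman--Kac formula and
Harnack inequality for degenerate diffusions}, Ann. Probab. 45 (2017),
3336--3384.

\bibitem{EP2} C.~L. Epstein and C.~A. Pop, \emph{Transition probabilities for
degenerate diffusions arising in population genetics}, Probab. Theory Related
Fields 173 (2019); arXiv:1608.02119.

\bibitem{EP3} C.~L. Epstein and C.~A. Pop, \emph{Boundary estimates for a
degenerate parabolic equation with partial Dirichlet boundary conditions},
J. Geom. Anal. 30 (2020); arXiv:1608.02044.

\bibitem{FS} E.~B. Fabes and D.~W. Stroock, \emph{A new proof of Moser's
parabolic Harnack inequality using the old ideas of Nash}, Arch. Rational Mech.
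Anal. 96 (1986), 327--338.

\bibitem{Han} D.~Hanrahan, \emph{Sharp estimates for Jacobi heat kernels on a
ball and on a simplex in the full range of parameters}, arXiv:2611.28330.

\bibitem{KPX} G.~Kerkyacharian, P.~Petrushev and Y.~Xu, \emph{Gaussian bounds
for the weighted heat kernels on the interval, ball and simplex},
arXiv:1801.07325.

\bibitem{NSS} A.~Nowak, P.~Sj\"ogren and T.~Z. Szarek, \emph{Genuinely sharp
heat kernel estimates on compact rank-one symmetric spaces, for Jacobi
expansions, on a ball and on a simplex}, arXiv:1905.10581.

\bibitem{Pop} C.~A. Pop, \emph{$C^0$-estimates and smoothness of solutions to
the parabolic equation defined by Kimura operators}, J. Funct. Anal. 272 (2017);
arXiv:1406.0742.

\bibitem{Shi} N.~Shimakura, \emph{Formulas for diffusion approximations of some
gene frequency models}, J. Math. Kyoto Univ. 21 (1981), 19--45.
\end{thebibliography}
\end{small}
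\end{document}
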